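\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\Sph}{\mathbf S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inrad}{\operatorname{inrad}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\WF}{\operatorname{WF}_A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title[Local Converses to the Archimedes Theorem]
{Local Converses to the Archimedes Theorem in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convex hypersurface in $\R^n$, $n\ge3$, is a sphere if its area inside a cylinder of one fixed radius, with a $2$-dimensional axis, is determined by the direction of the axis. Any radius which fits inside all shadows of the hypersurface is allowed. This solves, in the convex case, a problem left open by Ghomi, Howard, and Lai. In fact it is enough that one cylinder in each direction, chosen continuously, can be moved slightly without changing the area. When area is replaced by an arbitrary measure, the same local condition characterizes ellipsoids, and so does its analogue for volume. No smoothness is assumed. The main tools are an extension of Kashiwara's watermelon theorem, a blow-up argument for analytic singularities, and a local uniqueness theorem for the $2$-plane transform.
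\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Archimedes, slabs of equal width whose faces meet a sphere in $\R^3$ contain equal areas of it. Converses which use all widths go back to Blaschke \cite{blaschke} and Stamm \cite{stamm}. Ghomi \cite{ghomi} asked whether one width is enough. Affirmative answers were given by Lai \cite{lai} for smooth surfaces, and by Ghomi, Howard, and Lai \cite{ghl} for all convex surfaces. In $\R^n$ the place of slabs is taken by cylinders with $2$-dimensional axes \cite{cdh}. There the converse is known for radii below the inradius \cite[Thm.~7.1]{ghl}, and the full range of radii was left open \cite[Note~7.4]{ghl}. We settle this problem for convex hypersurfaces. The rigidity turns out to be local in the position of the cylinder, and is not special to area.

Let $K\subset\R^n$, $n\ge3$, be a convex body and $\Gamma\coloneqq\partial K$. Let $\mathcal E$ be the Grassmannian of $m$-dimensional subspaces of $\R^n$, where $m=n-2$ unless stated otherwise. For $E\in\mathcal E$, with orthogonal projection $\pi_E$, and $x\in E$, consider the \emph{cylinder}
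$$
C_r(x,E)\coloneqq\{y\in\R^n:|\pi_Ey-x|\le r\}.
$$
Following \cite{ghl}, $\Gamma$ has the \emph{cylinder-area property} for $r$ if the area of $\Gamma\cap C_r(x,E)$ is independent of $x$ as long as $\pi_E(C_r(x,E))\subset\pi_E(K)$.

\begin{theorem}\label{thm:area}
Suppose that $\Gamma$ has the cylinder-area property for some $r>0$ such that $r<\inrad(\pi_E(K))$ for all $E\in\mathcal E$. Then $\Gamma$ is a sphere.
\end{theorem}

Only a thin set of cylinders is needed. By a \emph{sliding family} we mean a collection
$$
\{C_r(x,E):E\in\mathcal E,\ x\in E,\ |x-c(E)|<\epsilon\},
$$
where $r,\epsilon>0$, the point $c(E)\in E$ depends continuously on $E$, and each member projects into the interior of $\pi_E(K)$. The \emph{homoeoid} of an ellipsoid is the image of the uniform measure of a sphere under an affine map onto the ellipsoid.

\begin{theorem}\label{thm:local}
Let $\mu\ne0$ be a finite signed Borel measure on $\Gamma$. Suppose that $\mu(C_r(x,E))$ depends only on $E$ for the cylinders of some sliding family. Then $\Gamma$ is an ellipsoid and $\mu$ is a multiple of its homoeoid. If $\mu$ is the area measure, then $\Gamma$ is a sphere.
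\end{theorem}

Conversely, every homoeoid has this property. The volumes which cylinders cut from a solid ellipsoid are quadratic in $x$, and this fact has a local converse too:

\begin{theorem}\label{thm:volume}
Suppose that, for some sliding family and some $N$, the volume of $K\cap C_r(x,E)$ is for each $E$ a polynomial in $x$ of degree at most $N$. Then $\Gamma$ is an ellipsoid.
\end{theorem}

Finally, axes of dimension greater than two never occur. This covers ordinary slabs in $\R^n$, $n\ge4$, and bears on the questions in \cite[Sec.~5]{cdh}.

\begin{theorem}\label{thm:codim}
If $1\le m<n-2$, there is no sliding family on which the area of $\Gamma\cap C_r(x,E)$ depends only on $E$.
\end{theorem}

When the cylinders $C_r(c(E),E)$ circumscribe a common ball, the area case of Theorem~\ref{thm:local} follows from the averaging argument of \cite{ghl} and the theorem of Mendez and Reichel \cite{mr}. In general there is no such ball. For $n=3$ this difficulty was overcome in \cite{ghl} by means of slabs which reach the supporting planes, and the periodicity of area densities. Neither is available here, and Theorem~\ref{thm:local} appears to be new already in $\R^3$.

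From \cite{ghl} we take the idea of moving analytic singularities across a cylinder (Section~\ref{sec:transport}) and spreading them with the watermelon theorem. Any singularity which is not normal to $\Gamma$ then produces a web of circular arcs in $\Gamma$. In higher dimensions such a web is not immediately contradictory. We blow it up, and obtain a curvature operator which is nonnegative by convexity, yet has a negative eigenvalue for algebraic reasons (Section~\ref{sec:regularity}). Next we show that the hypothesis, which concerns $2$-planes, yields an equation for hyperplanes. Here the topology of the Grassmannian substitutes for the common ball (Section~\ref{sec:planes}). The equation is a convolution equation in one variable, and is solved in Section~\ref{sec:continuation}. The theorems are deduced in Sections~\ref{sec:proof}--\ref{sec:codim}, without recourse to \cite{mr}.

Bodies whose hyperplane sections have polynomial volume were classified by Agranovsky \cite{agranovsky} and Koldobsky, Merkurjev, and Yaskin \cite{kmy}; see \cite{yaskin,boman-ellipsoid} for the nonsmooth case. Theorem~\ref{thm:volume} is proved by reduction to that classification.

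\begin{note}
Theorem~\ref{thm:local} fails if a small set of directions is exempted. Let $K=-K$ be a polytope in $\R^3$. The density of its area with respect to height in a direction $u$ is even, and is linear between the heights of the vertices. So the central slab of width $2r$ slides without change of area whenever it contains no vertex. This holds for all $u$ outside a set of measure $O(r)$.
\end{note}

\section{Transport of Singularities}\label{sec:transport}

In Sections~\ref{sec:transport}--\ref{sec:continuation}, $m$ is any integer with $1\le m\le n-2$, and a sliding family is fixed. Let $p$ be the support function of $K$, and write $\bar\xi\coloneqq\xi/|\xi|$. For a compactly supported distribution $f$, a subspace $F$, and $u\in\Sph^{n-1}$, let $f_F$ and $f_u$ be the push-forwards of $f$ by $\pi_F$ and by $\ip{\cdot}{u}$. If $\Lambda$ is the operator on $\R$ with symbol $|\tau|$, then Radon's inversion formula \cite[Chap.~I]{helgason} reads
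\begin{equation}\label{eq:inversion}
f_F(x)=c_j\int_{\Sph^{n-1}\cap F}(\Lambda^{j-1}f_u)(\ip xu)\,du,
\qquad j=\dim F,\quad c_j>0.
\end{equation}

Let $\sigma$ be the distribution on $\R^n$ whose Fourier transform is the multiple of $|\xi|^{-m/2}J_{m/2}(r|\xi|)$ with $\widehat\sigma(0)=1$. It is supported in the ball of radius $r$, by the Paley--Wiener theorem, and $\sigma_E$ is the uniform probability measure on the $r$-ball of $E$. For $m=n-2$, $\sigma$ is the uniform measure on the $r$-sphere, and this is the theorem of Archimedes. If $\mu$ is a measure, then
\begin{equation}\label{eq:cylinder}
(\mu*\sigma)_E(x)=\text{const}\cdot\mu(C_r(x,E)).
\end{equation}
We will eventually differentiate this identity. Accordingly, through Section~\ref{sec:continuation} we assume that $\mu$ is a \emph{distribution} supported in $\Gamma$, and that $g\coloneqq\mu*\sigma$ satisfies
\begin{equation}\label{eq:standing}
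g_E=0\quad\text{on}\quad\{x\in E:|x-c(E)|<\epsilon\},\qquad E\in\mathcal E.
\end{equation}

Recall \cite{sjostrand82}, \cite[Sec.~9.6]{hormander} that $(x_0,\xi_0)$, $\xi_0\ne0$, lies outside the \emph{analytic wave front set} $\WF(f)$ of a tempered distribution $f$ if and only if
\begin{equation}\label{eq:FBI}
\begin{split}
\mathcal F_\lambda f(x,\xi)&\coloneqq\int f(z)e^{-i\lambda\ip{z-x}{\xi}-\lambda|z-x|^2/2}\,dz\\
&=\Bigl(\frac{\lambda}{2\pi}\Bigr)^{n/2}\int\widehat f(\lambda\eta)e^{i\lambda\ip x\eta-\lambda|\eta-\xi|^2/2}\,d\eta
\end{split}
\end{equation}
decays exponentially as $\lambda\to\infty$, uniformly near $(x_0,\xi_0)$. We use the standard calculus of $\WF$ for products, push-forwards, and kernels \cite[Sec.~8.5, Thm.~8.6.1]{hormander}. In particular,
\begin{gather}
\WF(f*k)\subset\{(x+z,\xi):(x,\xi)\in\WF(f),\ (z,\xi)\in\WF(k)\},\label{eq:conv}\\
\WF(f)\subset\textstyle\bigcup_i\WF(\partial_if),\label{eq:grad}
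\end{gather}
where one factor in \eqref{eq:conv} has compact support. We say that $\xi$ is \emph{singular} at $y$ if $(y,\xi)\in\WF(\mu)$. This forces $y\in\Gamma$. The first lemma is a standard fact about plane transforms, cf.~\cite{bq}.

\begin{lemma}\label{lem:elliptic}
If $\xi_0\in E_0\in\mathcal E$, $\xi_0\ne0$, and $|\pi_{E_0}x_0-c(E_0)|<\epsilon$, then $(x_0,\xi_0)\notin\WF(g)$.
\end{lemma}

\begin{proof}
Put $\ell(\eta)\coloneqq\ip\eta{\xi_0}$, and $E_a\coloneqq\{\eta+\ell(\eta)a:\eta\in E_0\}$ for $a\in E_0^\perp$. Choose $\delta>0$ so that $g_{E_a}$ vanishes within distance $\delta$ of $\pi_{E_a}x$ whenever $|a|,|x-x_0|<\delta$. These subspaces fill a neighborhood of $\xi_0$, and $(\eta,a)\mapsto\eta+\ell(\eta)a$ has Jacobian $\ell^{n-m}$. Hence, for $\xi$ near $\xi_0$, the last integral in \eqref{eq:FBI} is, up to an exponentially small error, a bounded superposition over $|a|<\delta$ of the integrals
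$$
\int_{E_a}\ell(\eta)^{n-m}\,\widehat g(\lambda\eta)e^{i\lambda\ip x\eta-\lambda|\eta-\xi|^2/2}\,d\eta.
$$
The restriction of $\widehat g$ to $E_a$ is the Fourier transform of $g_{E_a}$. So, apart from a power of $\lambda$ and a factor at most $1$, this integral is the transform \eqref{eq:FBI} of a derivative of $g_{E_a}$ at $(\pi_{E_a}x,\pi_{E_a}\xi)$. By the choice of $\delta$ it is uniformly exponentially small.
\end{proof}

Call $(y,\xi)$ \emph{visible} if $\xi$ is an outward normal at $y$ of some cylinder of the family, that is, $0\ne\xi\in E$ and $|\pi_Ey-r\bar\xi-c(E)|<\epsilon$ for some $E\in\mathcal E$. The opposite point of that cylinder,
$$
y'\coloneqq y-2r\bar\xi,
$$
is the \emph{partner} of $(y,\xi)$. Visible pairs form an open set. Both $\pi_Ey$ and $\pi_Ey'$ are interior to $\pi_E(K)$, so $\xi$ is not parallel to a normal of $\Gamma$ at $y$ or $y'$. The next lemma is the counterpart of \cite[Lem.~5.5]{ghl}; see \cite{quinto} for a similar pairing for spherical means.

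\begin{lemma}\label{lem:transport}
We have $\WF(\sigma)\subset\{(\pm r\bar\xi,\xi)\}$. If $(y,\xi)$ is visible, then $\xi$ is singular at $y$ if and only if it is singular at $y'$.
\end{lemma}

\begin{proof}
Call a locally integrable function $a$ on $\R^n$ a symbol if it extends holomorphically, with polynomial growth, to $\{|\operatorname{Im}\zeta|<|\operatorname{Re}\zeta|/2,\ |\zeta|>R\}$ for some $R$. If $\widehat k=e^{-ib|\xi|}a$ with $b\in\R$, then $\WF(k)\subset\{(b\bar\xi,\xi)\}$. Indeed, when $x_0\ne b\bar\xi_0$, push the contour in \eqref{eq:FBI} slightly in the direction $i(x_0-b\bar\xi_0)$ near $\eta=\xi_0$. This makes the real part of the exponent uniformly negative.

Splitting $J_{m/2}$ into the two Hankel functions gives
$\widehat\sigma=e^{ir|\xi|}a_++e^{-ir|\xi|}a_-$.
The Hankel functions have no positive zeros, and $|a_\pm|$ is comparable to $|\xi|^{-m}$ near $0$. Their asymptotics at infinity thus show that $a_\pm$, $1/a_\pm$, and $a_\mp/a_\pm$ are symbols. This proves the first assertion. Furthermore
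$$
\widehat\mu=e^{\mp ir|\xi|}\frac1{a_\pm}\,\widehat g-e^{\mp2ir|\xi|}\frac{a_\mp}{a_\pm}\,\widehat\mu,
$$
and $(y-r\bar\xi,\xi)\notin\WF(g)$ by Lemma~\ref{lem:elliptic}. Now \eqref{eq:conv} gives one implication for each choice of sign.
\end{proof}

\begin{lemma}\label{lem:visible}
Let $\nu$ be an outward unit normal at $y\in\Gamma$, let $e\perp\nu$ be a unit vector, and put $\xi_\theta\coloneqq\cos\theta\,\nu+\sin\theta\,e$. Then $(y,\xi_\theta)$ is visible for some $0<\theta<\pi$.
\end{lemma}

\begin{proof}
Take an $m$-dimensional subspace $F$ orthogonal to $\nu$ and $e$. For a line $l\subset F$ through $0$ put $E(l,\theta)\coloneqq(F\cap l^\perp)\oplus\R\xi_\theta$. These spaces form a vector bundle of rank $m$ over the $m$-manifold $\mathbf{RP}^{m-1}\times[0,\pi]$, with the section $\pi_Ey-r\xi_\theta-c(E)$. The $\xi_\theta$-component of this section is $p(\nu)-\ip{c(E)}\nu-r>0$ at $\theta=0$, and $-p(\nu)+\ip{c(E)}\nu-r<0$ at $\theta=\pi$. So it is homotopic, without zeros on the boundary, to $\pi_{F\cap l^\perp}v+\cos\theta\,\xi_\theta$, where $0\ne v\in F$ is fixed. The latter section has exactly one zero, which is transverse. Counting mod $2$, the former has a zero as well.
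\end{proof}

\section{Regularity}\label{sec:regularity}

The goal of this section is the following.

\begin{proposition}\label{prop:regularity}
A singular direction at $y\in\Gamma$ is parallel to every outward normal of $\Gamma$ at $y$.
\end{proposition}

Two lemmas are needed to cope with the lack of smoothness. For $y\in\Gamma$ let $W_y$ be the cone of singular directions at $y$, together with $0$. Let $M_y$ be the linear span of the outward normals at $y$, and put $\gamma_y(v)\coloneqq p(v)-\ip yv\ge0$. The directions of finite curvature,
$$
\mathcal T_y\coloneqq\{z\in\R^n:\dist(y+tz,K)=O(t^2)\text{ as }t\to0,\ t\in\R\},
$$
form a linear subspace, because $\dist(\cdot,K)$ is convex. Set $N_y\coloneqq\mathcal T_y^\perp$. Kashiwara's watermelon theorem states that $W_y$, if nontrivial, is invariant under translation by $M_y$. Extensions which exploit unbounded curvature are due to H\"ormander \cite{hormander93} and Sj\"ostrand \cite{sjostrand94}. We prove the version that we need, by the method of subharmonic functions.

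\begin{lemma}\label{lem:watermelon}
For each $y\in\Gamma$ there is a constant $C_y$ such that
\begin{equation}\label{eq:gap}
\dist(v,N_y)^2\le C_y\,\gamma_y(v),\qquad v\in\Sph^{n-1}.
\end{equation}
In particular $M_y\subset N_y$. If $W_y\ne\{0\}$, then $W_y+N_y=W_y$.
\end{lemma}

\begin{proof}
We may take $y=0$, and drop it from the notation. We have
\begin{equation}\label{eq:dist}
\dist(z,K)=\max_{|v|\le1}\bigl(\ip zv-\gamma(v)\bigr).
\end{equation}
By convexity, $\dist(z,K)\le C|z|^2$ on $\mathcal T$ for some $C$. Putting $z=\pi_{\mathcal T}v/(2C)$ in \eqref{eq:dist} gives \eqref{eq:gap}.

Suppose that $W\ne\{0\}$. For $\zeta\in\mathbf C^n$ let $F_\lambda(\zeta)\coloneqq\int\mu(z)e^{-i\lambda\ip z\zeta-\lambda|z|^2/2}\,dz$. Let $\psi$ be the decreasing limit, as $\lambda_0\to\infty$, of the upper semicontinuous regularizations of $\sup_{\lambda\ge\lambda_0}\lambda^{-1}\log|F_\lambda|$. Then $\psi$ is plurisubharmonic. Since $\mu$ has finite order and support in $K$,
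$$
\psi(\xi+ix)\le\min\{|x|^2/2,\ \gamma(x)\}.
$$
Also $|F_\lambda(\xi+ix)|=e^{\lambda|x|^2/2}|\mathcal F_\lambda\mu(x,\xi)|$, so $W=\{\xi\in\R^n:\psi(\xi)=0\}$. At $\xi=0$ this follows from semicontinuity.

Let $\xi\in W$, $v\in\R^n$, and suppose that $\psi(\xi+sv)\le-\kappa<0$ for $s$ in a compact interval $I$. We claim that
\begin{equation}\label{eq:hopf}
\kappa\int_I\frac{ds}{s^2}\le\pi\gamma(v).
\end{equation}
The function $\varphi(\tau)\coloneqq\psi(\xi+\tau v)$ is subharmonic on $\mathbf C$, with $\varphi(0)=0$ and $\varphi\le|v|^2(\operatorname{Im}\tau)^2/2$. In the upper half-plane the maximum principle gives
$$
\varphi(\tau)\le\Bigl(\gamma(v)-\frac\kappa\pi\int_I\frac{ds}{|\tau-s|^2}\Bigr)\operatorname{Im}\tau.
$$
If \eqref{eq:hopf} failed, the mean of $\varphi$ over a small circle about $0$ would be negative. This proves the claim.

Let $L$ be the largest subspace with $W+L=W$. We show next that $\dist(v,L)^2\le C\gamma(v)$ on $\Sph^{n-1}$ for some $C$. Otherwise there are unit vectors $v_k=a_k+\delta_kz_k$ with $a_k\in L$, $0<\delta_k\le1$, and unit $z_k\perp L$, such that $\gamma(v_k)/\delta_k^2\to0$ and $z_k\to z$. Since $z\notin L$, there are $\xi\in W$ and $t\in\R$ with $\xi+tz\notin W$. Thus $\psi\le-\kappa<0$ on a real ball of some radius $2\rho$ about $\xi+tz$. For large $k$ we may apply \eqref{eq:hopf} to the point $\xi-ta_k/\delta_k\in W$, the vector $v_k$, and the interval $|s-t/\delta_k|\le\rho$. We get
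$2\kappa\rho\,\delta_k^2/(|t|+\rho)^2\le\pi\gamma(v_k)$, a contradiction.

Now \eqref{eq:dist} yields $\dist(z,K)\le C|z|^2/4$ for $z\perp L$. So $L^\perp\subset\mathcal T$, that is, $N\subset L$.
\end{proof}

\begin{lemma}\label{lem:corners}
Let $S$ be a nonempty locally compact metric space and $Y\colon S\to\Gamma$ be continuous. There are a nonempty open set $S_0\subset S$ and an integer $j$ such that $G\coloneqq\{P\in S_0:\dim M_{Y(P)}=j\}$ is a dense $G_\delta$ in $S_0$, with the following property. If $P_k\to P\in G$, $y_k\coloneqq Y(P_k)$, and $y\coloneqq Y(P)$, then every vector of $M_y$ is a limit of vectors of $M_{y_k}$, and $\pi_{M_y}(y_k-y)=o(|y_k-y|)$.
\end{lemma}

\begin{proof}
Let $\omega_j(P)$ be the largest $j$-volume spanned by $j$ outward unit normals at $Y(P)$. This is upper semicontinuous. Let $j$ be the largest index for which $\omega_j$ has a positive lower bound on some nonempty open set $S_0$. The closed sets $\{\omega_{j+1}\ge1/i\}$ have no interior, so $G$ is a dense $G_\delta$ in $S_0$. Any subsequence of $P_k$ has a further subsequence along which unit normals $\nu_k^1,\dots,\nu_k^j$ at $y_k$ converge to normals $\nu^1,\dots,\nu^j$ at $y$ that form a basis of $M_y$. Both assertions follow, since $\ip{\nu^i}{y_k-y}\le0\le\ip{\nu^i_k}{y_k-y}$.
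\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regularity}]
Rescale so that $2r=1$. Let $\mathcal V$ be the set of visible pairs, and $S\coloneqq\WF(\mu)\cap\mathcal V$. If the proposition fails, then some $W_y$ contains a half-plane bounded by a normal line, by Lemma~\ref{lem:watermelon}. So $S\ne\emptyset$ by Lemma~\ref{lem:visible}. A point of $S$ determines a unit chord $yy'$ of $\Gamma$, which may be rotated about either end, as in \cite[Sec.~5]{ghl}. After choosing a suitable base chord, we compose arbitrarily many small rotations and record their effect to leading order.

\emph{Step 1.} We choose the base chord. Use Baire's theorem, and Lemma~\ref{lem:corners} for each of the maps $(y,\xi)\mapsto y$ and $(y,\xi)\mapsto y'$. After shrinking the open set $\mathcal V$, with $S$ still nonempty, we may assume that the pairs with $C_y\le C$ are dense in $S$ for some fixed $C$, and that the two sets $G$, $G'$ given by Lemma~\ref{lem:corners} are dense $G_\delta$ subsets of $S$.

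On $G$ the space $M_y$ varies continuously. So for $a\in\mathbf Q^n$ the map $(y,\xi)\mapsto(y,\xi+\pi_{M_y}a)$, where its values lie in $\mathcal V$, is a homeomorphism between open subsets of $G$, by Lemma~\ref{lem:watermelon}. Since $G\setminus G'$ is meager in the Baire space $G$, there is $(y,\xi)\in G$ all of whose images in $\mathcal V$ under these maps belong to $G'$. Choose $a$ so that $\pi_{M_y}a$ is a nonzero outward normal, and let $\nu$ be its normalization. Translate $y$ to $0$, and put
$$
\xi_s\coloneqq\xi+s\nu,\qquad\rho(s)\coloneqq|\xi_s|.
$$
Then $(0,\xi_s)\in S$ for $s$ in an open interval, and $(0,\xi_s)\in G'$ for $s$ in an infinite subset $J$ of that interval.

The partners $-\bar\xi_s$ trace a circular arc in $\Gamma$. A normal of $\Gamma$ at $-\bar\xi_s$ is orthogonal to this arc and is not parallel to $\xi_s$. After scaling, it has the form $\alpha_s\xi_s+w_s$, where $w_s$ is a unit vector orthogonal to $\xi$ and $\nu$. Replace $J$ by an infinite subset for which $X\coloneqq\spn\{w_s:s\in J\}$ has the least dimension. Then $X$ is still spanned if one of the $w_s$ is omitted.

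\emph{Step 2.} Call $(v,\eta,d,h)\in X\times\R^n\times\R^n\times\R$ \emph{attainable} if, along some sequence $\varepsilon\to0^+$, there are $(y^\varepsilon,\xi^\varepsilon)\in S$ and $\nu^\varepsilon\in N_{y^\varepsilon}$ with
\begin{gather*}
y^\varepsilon=\varepsilon v+o(\varepsilon),\qquad
\xi^\varepsilon=\xi+\varepsilon\eta+o(\varepsilon),\qquad
\nu^\varepsilon=\nu+\varepsilon d+o(\varepsilon),\\
\gamma_{y^\varepsilon}(\nu)=-\ip{y^\varepsilon}\nu=\varepsilon^2h+o(\varepsilon^2).
\end{gather*}
The zero quadruple is attainable, and convexity gives $h\ge0$ for every attainable one. Let $s\in J$ and $\zeta^\varepsilon\coloneqq\xi^\varepsilon+s\nu^\varepsilon$. For small $\varepsilon$, Lemma~\ref{lem:watermelon} shows that $(y^\varepsilon,\zeta^\varepsilon)\in S$. These pairs converge to $(0,\xi_s)\in G'$, and their partners are
$$
z^\varepsilon=-\bar\xi_s+\varepsilon\bigl(v-\pi_{\xi_s^\perp}(\eta+sd)/\rho(s)\bigr)+o(\varepsilon).
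$$
By Lemma~\ref{lem:corners} the coefficient of $\varepsilon$ is orthogonal to $\alpha_s\xi_s+w_s$. Since $v\perp\xi_s$, every attainable quadruple satisfies
\begin{equation}\label{eq:constraint}
\ip{w_s}{\rho(s)v-\eta-sd}=0,\qquad s\in J.
\end{equation}

\emph{Step 3.} Let $(v,\eta,d,h)$ be attainable, $s\in J$, and $\tau\in\R$. We construct an attainable $(v^*,\eta^*,d^*,h^*)$ with
\begin{equation}\label{eq:move}
\begin{gathered}
v^*=v+\tau w_s,\qquad\eta^*+sd^*=\eta+sd+\tau\rho(s)w_s,\\
h^*=h+\tau\ip{w_s}d+\tfrac12\tau^2\ip{\bar\xi_s}\nu.
\end{gathered}
\end{equation}
Keep the notation of Step 2. By Lemma~\ref{lem:corners}, some vectors of $M_{z^\varepsilon}$ converge to $\alpha_s\xi_s+w_s$. Let $w^\varepsilon$ be their normalized components orthogonal to $\zeta^\varepsilon$, so that $w^\varepsilon\to w_s$. For $|t|$ less than a constant independent of $\varepsilon$, the vector $\zeta(t)\coloneqq\zeta^\varepsilon+t|\zeta^\varepsilon|w^\varepsilon$ is a positive multiple of $\zeta^\varepsilon$ modulo $M_{z^\varepsilon}$. So it is singular at $z^\varepsilon$, by Lemmas~\ref{lem:transport} and~\ref{lem:watermelon}. Put
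$$
y(t)\coloneqq z^\varepsilon+\overline{\zeta(t)}=y^\varepsilon+tw^\varepsilon-\tfrac12t^2\,\overline{\zeta^\varepsilon}+O(t^3).
$$
For small $t$ and $\varepsilon$ the pair $(y(t),\zeta(t))$ lies in $\mathcal V$ and has partner $z^\varepsilon$. Hence it lies in $S$, by Lemma~\ref{lem:transport}. In particular $y(t)\in\Gamma$, so $w^\varepsilon\in\mathcal T_{y^\varepsilon}$. Therefore $\ip{w^\varepsilon}{\nu^\varepsilon}=0$, which gives
$$
-\ip{w^\varepsilon}\nu=\varepsilon\ip{w_s}d+o(\varepsilon).
$$
Now choose $(y_*^\varepsilon,\zeta_*^\varepsilon)\in S$ within $\varepsilon^3$ of $(y(\varepsilon\tau),\zeta(\varepsilon\tau))$ such that $C_{y_*^\varepsilon}\le C$. The last two displays show that $-\ip{y_*^\varepsilon}\nu=\varepsilon^2h^*+o(\varepsilon^2)$. Let $\nu_*^\varepsilon$ be the projection of $\nu$ onto $N_{y_*^\varepsilon}$. By \eqref{eq:gap}, $\nu_*^\varepsilon-\nu=O(\varepsilon)$, so $(\nu_*^\varepsilon-\nu)/\varepsilon$ has a limit $d^*$ along a subsequence. Setting $\xi_*^\varepsilon\coloneqq\zeta_*^\varepsilon-s\nu_*^\varepsilon$, which is singular at $y_*^\varepsilon$ by Lemma~\ref{lem:watermelon}, we obtain \eqref{eq:move}.

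\emph{Step 4.} Apply \eqref{eq:constraint} at $s'\in J\setminus\{s\}$ to both quadruples in \eqref{eq:move}, and subtract. The result is
\begin{equation}\label{eq:loewner}
\ip{w_{s'}}{d^*-d}=\tau\,\frac{\rho(s')-\rho(s)}{s'-s}\,\ip{w_{s'}}{w_s}.
\end{equation}
Since these $w_{s'}$ span $X$, we have $\pi_X(d^*-d)=\tau a_s$, where $a_s\in X$ depends only on $s$. Put $b_s\coloneqq\rho(s)w_s-sa_s$. By \eqref{eq:loewner}, both $\ip{w_{s'}}{a_s}$ and $\ip{w_{s'}}{b_s}$ are symmetric in $s,s'$. Consequently every linear relation among the $w_s$ holds also among the $a_s$ and among the $b_s$. So there are symmetric operators $A,B$ on $X$ with $Aw_s=a_s$ and $Bw_s=b_s$, and
\begin{equation}\label{eq:pencil}
(B+sA)w_s=\rho(s)w_s,\qquad s\in J.
\end{equation}

We claim that $A\ge0$. Along any finite sequence of moves \eqref{eq:move} starting at zero we have $\pi_Xd=Av$. So each move changes $h-\frac12\ip{Av}v$ by at most $\frac12(1+\|A\|)\tau^2$. Write a given $v\in X$ as $\sum\tau_iw_{s_i}$, and reach it by dividing each term into $k$ equal moves. Then $0\le h=\frac12\ip{Av}v+O(1/k)$, and the claim follows.

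On the other hand, by \eqref{eq:pencil} the polynomial $\det(B+sA-\rho I)$ vanishes at infinitely many points $(s,\rho)$ of the hyperbola $\rho^2=|\xi+s\nu|^2$. This conic is irreducible, since $\xi$ is not parallel to $\nu$. So the polynomial vanishes also on the branch $\rho=-|\xi+s\nu|$. Dividing by $s^{\dim X}$ and letting $s\to+\infty$ gives $\det(A+I)=0$. This contradicts $A\ge0$.
\end{proof}

\begin{note}
The passage to the second branch in Step 4 is modeled on the classical proof that the shape operators of a focal manifold of an isoparametric hypersurface have symmetric spectrum \cite{munzner}.
\end{note}

\section{From Planes to Hyperplanes}\label{sec:planes}

For a continuous function $q$ on $\Sph^{n-1}$ and a subspace $F$, put
\begin{align*}
D_q&\coloneqq\{(u,t)\in\Sph^{n-1}\times\R:-q(-u)<t<q(u)\},\\
\Omega_F&\coloneqq\{x\in F:\ip xu<q(u)\text{ for all }u\in\Sph^{n-1}\cap F\}.
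\end{align*}
The sets $\Omega_F$ are convex, the condition $x\in\Omega_F$ is open in $(F,x)$, and $\pi_{F'}(\Omega_F)\subset\Omega_{F'}$ when $F'\subset F$. Say that a compactly supported distribution $f$ is \emph{regular on} $D_q$ if $(u,\ip xu)\notin D_q$ whenever $(x,u)\in\WF(f)$ and $|u|=1$. In that case $\Lambda^jf_u(t)$ is real analytic on $D_q$ for each $j\ge0$. This follows from \cite[Thm.~8.5.5]{hormander}, because the analytic wave front set of the kernel $(\Lambda^j\delta)(t-\ip xu)$ is conormal to $\{t=\ip xu\}$. Likewise $f_F$ is real analytic on $\Omega_F$.

\begin{proposition}\label{prop:planes}
Let $f\in C_c^\infty(\R^n)$ be regular on $D_q$. Suppose that for every $E\in\mathcal E$, $f_E$ vanishes on a nonempty open subset of $\Omega_E$. Then $\Lambda^{m-1}f_u(t)=0$ on $D_q$.
\end{proposition}

By analyticity $f_E=0$ on all of $\Omega_E$. The hypotheses pass to $f_F$ when $\dim F=m+2$, so in the rest of this section we assume that $n=m+2$.

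\begin{lemma}\label{lem:moments}
Let $P=x+E^\perp$, where $E\in\mathcal E$ and $x\in\Omega_E$. Then $\int_PQ\,\partial_u^kf=0$ for every $u\in\R^n$ and every polynomial $Q$ of degree at most $k$.
\end{lemma}

\begin{proof}
It suffices to treat $Q=\ell_1\cdots\ell_k$ with affine $\ell_i$. For small $s_i$ the map $z\mapsto z+\sum s_i\ell_i(z)u$ takes $P$ affinely onto a nearby plane, over which $f$ has integral zero. Apply $\partial_{s_1}\cdots\partial_{s_k}$ at $s=0$ to $\int_Pf(z+\sum s_i\ell_i(z)u)\,dz=0$.
\end{proof}

The next lemma uses the method of differential forms of Gelfand, Graev, and Shapiro \cite{ggs}. Its second step is a Lusternik--Schnirelmann argument of the kind found in central point theorems, cf.~\cite{karasev}.

\begin{lemma}\label{lem:descent}
Let $\Pi$ be a subspace of dimension $1$ or $2$ such that $k\coloneqq m-\dim\Pi$ is even. Then $\partial_u^kf_\Pi=0$ on $\Omega_\Pi$ for all $u\in\Pi$.
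\end{lemma}

\begin{proof}
We may suppose that $k\ge2$. The idea is to sweep out $L\coloneqq\Pi^\perp$ by a cycle of planes. The translates of these planes to which Lemma~\ref{lem:moments} applies lie in different translates of $L$, and analyticity allows us to pass from one to the next.

\emph{Step 1.} Let $\mathcal G$ be the manifold of oriented $2$-dimensional subspaces $V\subset L$. It is compact and oriented, of dimension $2k$. A partition of unity gives smooth maps $a,b$ with
$$
b(V)+a(V)\in\Omega_{V^\perp},\qquad b(V)\in\Pi,\quad a(V)\in L\cap V^\perp.
$$
Choose $\delta>0$ so that $t+a(V)\in\Omega_{V^\perp}$ whenever $t\in\Pi$ and $|t-b(V)|<5\delta$.

Given a form $\alpha$ on $\mathcal G$, pull it back to $\{(V,z):z\in a(V)+V\}$ and push it forward by the proper map $(V,z)\mapsto z$. We obtain a current $[\alpha]$ on $L$ of degree $\deg\alpha-k$, and $d[\alpha]=\pm[d\alpha]$. Writing locally $z=a(V)+z_1e_1(V)+z_2e_2(V)$, we see that each coefficient of $[\alpha]$ is a distribution of the form
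\begin{equation}\label{eq:current}
\varphi\longmapsto\int_{\supp\alpha}\Bigl(\int_{a(V)+V}Q_V\,\varphi\Bigr)dV,
\end{equation}
where the $Q_V$ are polynomials of degree at most $k$ with bounded coefficients. Indeed, of the at most $k+2$ differentials in a test form on $L$, two supply $dz_1dz_2$, and the others have coefficients affine in $(z_1,z_2)$.

If $\theta$ is a closed $k$-form, then $[\theta]$ is a constant. Deforming $a$ to $0$ shows that this constant is $\pm\int_Z\theta$, where $Z\cong\Sph^k$ consists of the $V$ which contain a given nonzero vector. Let $e$ be the Poincar\'e dual of $Z$. The normal bundle of $Z$ is isomorphic to $T\Sph^k$, and $k$ is even, so $\int_{\mathcal G}e^2=\pm2$.

\emph{Step 2.} Take orthonormal coordinates $(t_1,t_2)$ on $\Pi$, with $t_2\equiv0$ if $\Pi$ is a line, and write $b=(b_1,b_2)$. The sets $O_j\coloneqq\{|b_2-j\delta|<\delta\}$, $j\in\mathbf Z$, cover $\mathcal G$, and those with $j$ of a given parity are disjoint. If $e$ vanished on every $O_j$, it would vanish on each of two open sets covering $\mathcal G$, and then $e^2=0$. So $e\ne0$ on some $O_j$. By Poincar\'e duality on $O_j$, there is a closed $k$-form $\theta$ with compact support in $O_j$ and $[\theta]=1$.

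\emph{Step 3.} Let $\chi$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta,\infty)$. For $i\in\mathbf Z$ and $t\in\Pi$ put
\begin{gather*}
T_i\coloneqq[\chi(b_1-i\delta)\theta],\qquad
A_i(t)\coloneqq\int_LT_i(z)\,\partial_u^kf(t+z)\,dz,\\
\mathcal G_i\coloneqq\supp\theta\cap\{|b_1-i\delta|\le\delta\},\qquad
U_i\coloneqq\{|t_1-i\delta|<2\delta,\ |t_2-j\delta|<\delta\}.
\end{gather*}
Then $t+a(V)\in\Omega_{V^\perp}$ for $t\in U_i$ and $V\in\mathcal G_i$. Let $i_0$ and $i_1$ be the least and greatest $i$ with $\mathcal G_i\ne\emptyset$. We have $T_{i_0-1}=0$ and $T_{i_1}=1$. The sets $U_{i_0}$ and $U_{i_1}$ lie in $\Omega_\Pi$, and by convexity so do all $U_i$ between them. The form which defines $T_i-T_{i-1}$ is supported in $\mathcal G_i$. So \eqref{eq:current} and Lemma~\ref{lem:moments} give
\begin{equation}\label{eq:sweep}
A_i=A_{i-1}\quad\text{on }U_i.
\end{equation}

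We claim that $A_i$ is real analytic on $U_i$ for $i_0\le i\le i_1$. The derivatives of $T_i$ have the form \eqref{eq:current} with $V\in\mathcal G_i$. For a polynomial density on $a(V)+V$, the transform \eqref{eq:FBI} at $(z,\zeta)$ is at most a power of $\lambda$ times $\exp\bigl(-\lambda(\dist(z,a(V)+V)^2+|\pi_V\zeta|^2)/2\bigr)$. Hence, by \eqref{eq:grad}, each $(z,\zeta)\in\WF(T_i)$ has $z\in a(V)+V$ and $\zeta\perp V$ for some $V\in\mathcal G_i$. By \cite[Thm.~8.5.5]{hormander}, $A_i$ is analytic at $t$ unless there is $(t+z,\xi)\in\WF(f)$, $z\in L$, with $\pi_L\xi=0$ or $(z,-\pi_L\xi)\in\WF(T_i)$. Put $F=\Pi$ in the first case and $F=V^\perp$ in the second. For $t\in U_i$ we would have $\xi\in F$ and $\pi_F(t+z)\in\Omega_F$, contrary to the regularity of $f$. This proves the claim.

Now $A_{i_0}=0$ on $U_{i_0}$ by \eqref{eq:sweep}. If $A_{i-1}=0$ on $U_{i-1}$, then $A_i=0$ on $U_{i-1}\cap U_i$, and so on $U_i$. By induction $\partial_u^kf_\Pi=A_{i_1}$ vanishes on $U_{i_1}$, and therefore on $\Omega_\Pi$.
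\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planes}]
For odd $m$ this is Lemma~\ref{lem:descent} with $\dim\Pi=1$. Let $m$ be even. The function $\phi(u,t)\coloneqq\Lambda^{m-1}f_u(t)$ is even and real analytic on $D_q$. Extend it to the cone over $D_q$ in $\R^{n+1}$ so that it is homogeneous of degree $-2$. For each $2$-dimensional $\Pi$, Lemma~\ref{lem:descent} and polarization give $\Delta^{(m-2)/2}f_\Pi=0$ on $\Omega_\Pi$. By \eqref{eq:inversion} this means that
\begin{equation}\label{eq:circles}
\int_{\Sph^{n-1}\cap\Pi}\phi(u,\ip xu)\,du=0,\qquad x\in\Omega_\Pi.
\end{equation}

Consider the pairs $Y=(u,\ip xu)$, $Z=(v,\ip xv)$, where $u,v\in\R^n$ are linearly independent and $x\in\Omega_{\spn\{u,v\}}$. They form an open subset of $\R^{n+1}\times\R^{n+1}$. On it we have the real analytic functions
\begin{align*}
I(Y,Z)&\coloneqq\int_{-\pi/2}^{\pi/2}\phi(\cos\theta\,Y+\sin\theta\,Z)\,d\theta,\\
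H(Y,Z)&\coloneqq\int_0^{\pi/2}\bigl(\phi(\cos\theta\,Y+\sin\theta\,Z)-\phi(\cos\theta\,Y-\sin\theta\,Z)\bigr)\cot\theta\,d\theta.
\end{align*}
By homogeneity, a change of basis in $\spn\{Y,Z\}$ only divides $I$ by the modulus of its determinant. So $I=0$ by \eqref{eq:circles}, and differentiation gives $\nabla_ZH=\nabla_YI=0$.

Fix such a pair with $u,v$ orthonormal. Join $v$ to $-v$ by a path of unit vectors $v_s\perp u$, $0\le s\le1$. Choose $x_s\in\Omega_{\spn\{u,v_s\}}$ continuously with $x_0=x_1=x$, and put $Z_s\coloneqq(v_s,\ip{x_s}{v_s})$. Since $\nabla_ZH=0$, the germs of $t\mapsto H((u,t),Z_s)$ at $t=\ip{x_s}u$ are analytic continuations of one another along a closed path in $\R$. Continuation along the real line has no monodromy, so $H(Y,Z_0)=H(Y,Z_1)$. But $Z_1=-Z_0$, and $H$ is odd in $Z$. Hence $H(Y,Z)=0$.

Rotating $u,v$ in their plane, we find that the $\pi$-periodic function $\theta\mapsto\phi(\cos\theta\,Y+\sin\theta\,Z)$ has conjugate function zero. Its mean is zero too, so it vanishes. Thus for each $u$, $\phi(u,\cdot)$ vanishes on an interval, and analyticity completes the proof.
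\end{proof}

\section{Analytic Continuation}\label{sec:continuation}

We return to the distribution $\mu$ satisfying \eqref{eq:standing}. By Proposition~\ref{prop:regularity} it is regular on $D_p$, so
$$
\Psi(u,t)\coloneqq\Lambda^{m-1}\mu_u(t)
$$
is real analytic there. We now continue $\Psi$ beyond $D_p$ and average over $u$, as in \cite[Sec.~3]{ghl}. The periodicity used there is replaced by mean periodicity in the sense of Schwartz \cite{schwartz}.

\begin{proposition}\label{prop:continuation}
The function $\Psi|_{D_p}$ extends to a bounded continuous function on $\Sph^{n-1}\times\{|\operatorname{Im}t|<\delta\}$, holomorphic in $t$, for some $\delta>0$. If $n-m$ is even, then $\Psi=0$ on $D_p$, and $\mu_E=0$ in the interior of $\pi_E(K)$ for every $E\in\mathcal E$.
\end{proposition}

\begin{proof}
Let $f$ be the convolution of $g$ with a mollifier supported in the ball of small radius $\kappa$. By \eqref{eq:conv} and Lemma~\ref{lem:transport}, $f$ is regular on $D_q$ for $q=p-r-\kappa$. Moreover $c(E)\in\Omega_E$, and $f_E=0$ near $c(E)$. Apply Proposition~\ref{prop:planes} and let $\kappa\to0$. We obtain
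\begin{equation}\label{eq:periodic}
\bigl(\Psi(u,\cdot)*\beta\bigr)(t)=0\quad\text{on }D_{p-r},
\end{equation}
where $\beta\coloneqq\sigma_u$ is the probability density proportional to $(r^2-t^2)_+^{(m-1)/2}$.

The zeros $\lambda$ of $\widehat\beta(\tau)=\text{const}\cdot\tau^{-m/2}J_{m/2}(r\tau)$ are real, simple, nonzero, and asymptotically equally spaced. By the asymptotics of Bessel functions, $|\widehat\beta'(\lambda)|\ge c|\lambda|^{-(m+1)/2}$, and $|\widehat\beta(\tau)|\ge c|\tau|^{-(m+1)/2}e^{r|\operatorname{Im}\tau|}$ on large circles about $0$ which pass midway between zeros. Define
$$
\beta_\lambda(t)\coloneqq\frac i{\widehat\beta'(\lambda)}\int_{-\infty}^te^{i\lambda(t-s)}\beta(s)\,ds,
\qquad\text{so that}\qquad
\widehat\beta_\lambda(\tau)=\frac{\widehat\beta(\tau)}{(\tau-\lambda)\widehat\beta'(\lambda)}.
$$
Then $\beta_\lambda$ is supported in $[-r,r]$ and is $O(|\lambda|^{(m+1)/2})$. If $\chi\in C_c^\infty(-r,r)$, then $\widehat\chi/\widehat\beta\to0$ on the circles above, and its partial fraction expansion gives
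\begin{equation}\label{eq:lagrange}
\chi=\sum_\lambda\widehat\chi(\lambda)\beta_\lambda,
\end{equation}
with uniform convergence.

Put $t_u\coloneqq(p(u)-p(-u))/2$. By \eqref{eq:periodic}, $\partial_t-i\lambda$ annihilates $\Psi(u,\cdot)*\beta_\lambda$ near $t_u$. So there
$$
\bigl(\Psi(u,\cdot)*\beta_\lambda\bigr)(t)=a_\lambda(u)e^{i\lambda t},
$$
where $a_\lambda$ is continuous and $a_{-\lambda}(-u)=a_\lambda(u)$. The set $\{|t-t_u|\le r\}$ is compact in $D_p$. Hence the last identity persists for complex $t$ with $|t-t_u|\le2\delta$, where $\delta>0$ is independent of $u$. Taking $t=t_u\pm2i\delta$ we get
$$
|a_\lambda(u)|\le C|\lambda|^{(m+1)/2}e^{-2\delta|\lambda|}.
$$
Thus $\widetilde\Psi(u,t)\coloneqq\sum_\lambda a_\lambda(u)e^{i\lambda t}$ converges uniformly for $|\operatorname{Im}t|\le\delta$. By \eqref{eq:lagrange}, $\Psi*\chi$ and $\widetilde\Psi*\chi$ agree at $t_u$ for every $\chi$. So $\Psi=\widetilde\Psi$ for $|t-t_u|<r$, and by analyticity on $D_p$.

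Suppose that $n-m$ is even. Then $\Lambda^{n-m}=\pm\partial_t^{n-m}$, and \eqref{eq:inversion} with $F=\R^n$ shows that
$$
\sum_{\lambda>0}\lambda^{n-m}\int_{\Sph^{n-1}}a_\lambda(u)e^{i\lambda\ip xu}\,du
$$
is a constant multiple of $\mu$ in $\interior(K)$, where $\mu=0$. This sum is real analytic on $\R^n$, so it vanishes identically. It is the Fourier transform of a finite measure carried by the disjoint spheres $|\xi|=\lambda$. Hence every $a_\lambda$ is zero, and $\Psi=0$ on $D_p$. The assertion about $\mu_E$ follows from \eqref{eq:inversion} with $F=E$.
\end{proof}

\section{Proofs of Theorems \ref{thm:area} and \ref{thm:local}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Here $m=n-2$. By \eqref{eq:cylinder}, each derivative $\partial_i\mu$ satisfies \eqref{eq:standing}. So Proposition~\ref{prop:continuation} shows that $\Lambda^{m-1}\mu_u$ is constant on $I_u\coloneqq(-p(-u),p(u))$, and that $\mu_E$ has constant density in the interior of $\pi_E(K)$.

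At a point $y\in\supp\mu$ every outward normal of $\Gamma$ is singular \cite[Thm.~8.5.6]{hormander}. By Proposition~\ref{prop:regularity} and \eqref{eq:grad}, the outward unit normal $\nu(y)$ is therefore unique. Thus $\pi_Ey$ lies on the boundary of $\pi_E(K)$ only when $\nu(y)\in E$. By Fubini's theorem, for almost every $E$ the measure $\mu_E$ has no part on that boundary, and so belongs to $L^2(E)$. Plancherel's theorem, in polar coordinates on $E$, then gives $\mu_u\in H^{(m-1)/2}(\R)$ for almost every $u$.

Consider the $w\in H^{(m-1)/2}(\R)$, supported in $\overline{I_u}$, for which $\Lambda^{m-1}w$ is constant on $I_u$. They form a space of dimension at most one. Indeed, by dilation and mollification $w$ is a limit in $H^{(m-1)/2}$ of functions in $C_c^\infty(I_u)$. So if the constant is zero, then $\int|\tau|^{m-1}|\widehat w|^2=0$. Let $\beta^u$ be the probability density on $I_u$ obtained from $\beta$ by an affine change of variable. It belongs to $H^{(m-1)/2}$, since $\widehat\beta=O(|\tau|^{-(m+1)/2})$. It is also a marginal of the uniform measure on a round sphere, to which the first paragraph applies. Hence $\beta^u$ spans the space in question, and
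\begin{equation}\label{eq:marginal}
\mu_u=\mu(\Gamma)\,\beta^u
\end{equation}
for almost every $u$. By weak continuity this holds for every $u$.

Since $\mu\ne0$, it follows that $\mu(\Gamma)\ne0$. Normalize and translate so that $\mu(\Gamma)=1$ and $\int y\,d\mu=0$. The first two moments of \eqref{eq:marginal} give
$$
p(u)=p(-u),\qquad p(u)^2=n\int\ip yu^2\,d\mu(y).
$$
So $p^2$ is a quadratic form, and $\Gamma$ is an ellipsoid. Its normalized homoeoid also has the marginals $\beta^u$, and hence equals $\mu$. Finally, the homoeoid is proportional to the volume of cones with vertex $0$, so its density with respect to area is proportional to $\ip y{\nu(y)}=p(\nu(y))$. If $\mu$ is the area measure, then $p$ is constant on $\Sph^{n-1}$, and $\Gamma$ is a sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
For each $E$, the points $x$ such that $C_r(x,E)$ projects into the interior of $\pi_E(K)$ form a nonempty convex set, and this condition is open in $(E,x)$. A partition of unity on $\mathcal E$ gives a continuous choice $c(E)$ of such points. By compactness of $\mathcal E$ we obtain a sliding family for small $\epsilon$, and Theorem~\ref{thm:local} applies.
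\end{proof}

\begin{note}
The problem in \cite[Note~7.4]{ghl} also makes sense for smooth nonconvex hypersurfaces. That case is not settled here. The shadows need not be convex, so a continuous choice of $c(E)$ may not exist, and Section~\ref{sec:regularity} uses convexity as well.
\end{note}

\section{Proof of Theorem \ref{thm:volume}}\label{sec:volume}

We need the following result, which assumes no regularity.

\begin{lemma}[Boman \cite{boman-ellipsoid}]\label{lem:boman}
If a convex body supports a nonzero distribution whose Radon transform is supported on the set of its supporting hyperplanes, then the body is bounded by an ellipsoid.
\end{lemma}

For $|\alpha|=N+1$ the distribution $\partial^\alpha\mathbf 1_K$ is supported in $\Gamma$, and it satisfies \eqref{eq:standing} by \eqref{eq:cylinder}. By Proposition~\ref{prop:continuation}, the function $(\mathbf 1_K)_E(x)$, which is the area of $K\cap(x+E^\perp)$, is a polynomial of degree at most $N$ in the interior of $\pi_E(K)$.

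Let $K'$ be the section of $K$ by a $3$-dimensional affine subspace through an interior point. The areas of parallel plane sections of $K'$ are then polynomials of degree at most $N$ in the height. So the Radon transform of $\Delta^{N+1}\mathbf 1_{K'}$, taken in that subspace, is supported on the supporting planes of $K'$. By Lemma~\ref{lem:boman}, $\partial K'$ is an ellipsoid. Hence every plane through an interior point of $K$ meets $\Gamma$ in an ellipse. This property characterizes ellipsoids \cite[\S16]{busemann}. \qed

\section{Axes of Higher Dimension}\label{sec:codim}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
Suppose that such a family exists. Let $\mu$ be the area measure of $\Gamma$, and $k\coloneqq n-m\ge3$. The derivatives $\partial_i\mu$ satisfy \eqref{eq:standing}. As in Section~\ref{sec:proof}, $\Gamma$ has a unique normal at each point, so it is $C^1$, and all singular directions of $\mu$ are normal. It follows that $\Gamma$ is real analytic, as observed by Boman \cite{boman-regularity}. Indeed, write $\Gamma$ locally as a graph $x_n=\varphi(x')$. The local push-forwards of $\mu$ and $x_n\mu$ to the $x'$-space are analytic, the first is positive, and their quotient is $\varphi$.

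Take a point $y\in\Gamma$ farthest from the origin, so that the principal curvatures at $y$ are positive. Let $\nu$ be the outward normal there, and choose $E\ni\nu$. By the Morse lemma, the density $\mu_E(\pi_Ey-s\nu)$ is comparable to $s^{(k-2)/2}$ as $s\to0^+$. On the other hand, Proposition~\ref{prop:continuation} applied to $\partial_\nu\mu$, together with \eqref{eq:inversion}, shows that this function of $s$ extends analytically across $0$. So $k$ is even. The same proposition then shows that the function is constant, which is impossible since $k>2$.
\end{proof}

\end{document}
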